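\documentclass{elsart}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{Reliability and the Topology of Chemical Plants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Refinery flowsheets have been reported to be scale-free, small-world and
hierarchical, presumably as a result of their design. We determine which design
rules produce these properties in a model where streams are refined repeatedly,
at random, with an arbitrary finite set of modules. We prove that the network is
a small world if and only if a refinement does not, on average, reduce the
reliability of a stream. The mean distance among its $N$ nodes is then
logarithmic, polylogarithmic, or has a logarithm of order $(\ln N)^{\theta}$,
with $\theta=1/4,1/3,3/8,\ldots$ or $1/2$, according to the zeros of one
polynomial. The same condition forces power-law degrees and, if single units can
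be inserted in a stream, the clustering law $C(k)\sim k^{-1}$.
\end{abstract}

\end{frontmatter}

Short paths, broad degree distributions and a clustering coefficient that decays
with the degree are found together in many biological, social and technological
networks \cite{Watts98,Albert02,Ravasz03}. In an engineered system these
features must come from decisions that were taken for other reasons. One would
like to know which property of the local rules followed by the designer is
responsible for the global geometry.

Chemical plants are a natural setting for this question. Andrade, Bezerra,
Ribeiro Filho and Moreira \cite{Andrade06} mapped the units and streams of two oil
refineries to nodes and bonds. They found degree exponents $\gamma=3.3\pm0.1$ and
$3.2\pm0.2$, mean distances $\ell=5.3$ and $5.9$, and, after discarding nodes
that lie in no triangle, a clustering law $C(k)\sim k^{-\beta}$ with
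$\beta=1.1\pm0.1$. They ascribed these findings to the principles of process
design and expected them to extend to other plants, but did not derive them from
any such principle. They also noted that their data could not confirm the
small-world property in its strict sense, $\ell=N^{o(1)}$.

Flowsheets are commonly developed from a coarse diagram through successive
levels of detail \cite{Douglas85}. The corresponding graph operation, in which
bonds are replaced by small networks, is known to generate power-law degrees
\cite{DMS02,LiBritz} and, in particular cases, $\beta=1$ \cite{DGM02}. For a
single deterministic rule, distances are logarithmic if the old bond is kept and
algebraic otherwise \cite{Rozenfeld07}, and fractal dimensions have been obtained
for more general substitutions \cite{Li22}. The problem is harder when random
rules that lengthen a connection compete with rules that duplicate it. For two
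bonds placed in series or in parallel, Hambly and Jordan \cite{Hambly04} located
a transition at equal probabilities. At that point the logarithm of the
end-to-end distance after $n$ levels is of order $n^{1/2}$ \cite{Auffinger17}.
Recent work treats the vicinity of this transition \cite{CDDS,Ding26} and a
class of recursions in two variables, with critical orders $n^{1/2}$ and
$n^{1/3}$ \cite{Morfe25,Chen25}.

Here we give a necessary and sufficient condition for the small-world property
that holds for every finite set of modules, and we classify the growth of $\ell$.
The series-parallel critical point turns out to be the limit of an infinite
sequence of universality classes. We also show that the same condition accounts
for the other two properties reported in Ref.~\cite{Andrade06}.

A {\it module} is a finite connected graph with two distinct {\it terminals}.
Its other nodes are {\it interior}, and a bond that joins the terminals is
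{\it direct}. Bonds are undirected, parallel bonds are allowed, and self-loops
are not. A {\it rule set} is a finite list of modules with positive
probabilities, at least one of which has an interior node. The module consisting
of one bond leaves a stream unchanged. We start from any finite connected
diagram $G_0$ with at least one bond. To obtain $G_{n+1}$, every bond of $G_n$
is independently replaced by a random module, whose terminals are attached to
the ends of the bond in random order.

We write $B_n$ for the graph grown from a single bond and $D_n$ for the distance
between its terminals. The part of $G_n$ that descends from one bond of $G_i$ is
a {\it block} of level $i$. Given $G_i$, these blocks are independent copies of
$B_{n-i}$ and meet only at their terminals. Let $m>1$ be the mean number of
bonds in a module, $\mu\ge1$ the mean number at a randomly chosen terminal, and
$K$ the random number of direct bonds. Let $M$ bound the numbers of nodes and
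bonds of $G_0$ and of every module. The letters $c$ and $A$ denote positive
constants, which depend only on the rule set and $G_0$ and may change from line
to line, and $\asymp$ denotes equality up to such factors. Asymptotic statements
about $G_n$ hold with probability one, for all large $n$.

We use a standard fact on branching processes \cite{Athreya72}. If the offspring
number lies in $\{1,\ldots,M\}$ and has mean $a>1$, then the size of generation
$n$ divided by $a^n$ converges almost surely to a positive limit, and each of
its moments is bounded in $n$. This applies to the number $E_n$ of bonds of
$G_n$, with $a=m$. As $E_i$ grows geometrically, Chebyshev's inequality and the
Borel--Cantelli lemma give a strong law of large numbers for bounded quantities
averaged over the blocks of level $i$. The number $N$ of nodes of $G_n$ is
therefore asymptotically proportional to $E_n$, so that $\ln N\sim n\ln m$. The
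nodes of age $j$, namely those created in $G_{n-j}$, form a limiting fraction
$(1-1/m)m^{-j}$.

We begin with the degree $k_v$, the number of distinct neighbors of a node $v$.
By the law of large numbers at each age, the fraction of nodes with $k_v\ge k$
has a limit $P(k)$. If $\mu=1$, no degree exceeds $M$. If $\mu>1$, then
\begin{equation}
P(k)\asymp k^{1-\gamma},\qquad \gamma=1+\frac{\ln m}{\ln\mu}~.
\label{degree}
\end{equation}
Formulas of this kind are known \cite{LiBritz}, but we shall need the argument
again. The number of bonds at a node is a branching process of mean $\mu$ with
at most $M$ ancestors. Markov's inequality for a moment of order $r$, with
$\mu^r>m$, gives
$P(k)\le A\sum_j m^{-j}\min\{1,(\mu^j/k)^r\}\le Ak^{1-\gamma}$. Conversely, a
node of age $j$ has at least $c\mu^j$ bonds with probability at least $1/2$. Each
of them independently supplies a new neighbor at the next level with probability
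at least $c$. At age $j+1$ the degree is thus at least $c\mu^j$ with probability
at least $c$. The smallest $j$ with $c\mu^j\ge k$ gives the lower bound.

We now turn to the mean distance $\ell$ and the diameter $L$ of $G_n$. Suppose
that each bond of a random module is open independently with probability $q$.
Let $R(q)$ be the probability that an open path joins the terminals. This is the
reliability polynomial of Moore and Shannon \cite{Moore56}, averaged over the
rule set. An unrefined stream has reliability $q$, so the gain from a
refinement is
\begin{equation}
\psi(q)=R(q)-q~.
\label{psi}
\end{equation}
We call the rule set {\it reliable} if $\psi\ge0$ on $[0,1]$. Its {\it index} $s$
is then defined as follows. If every module has a direct bond, $s=1$. Otherwise
$s$ is the largest multiplicity of a zero of $\psi$ in $[0,1]$, with $s=\infty$
if $\psi\equiv0$. Note that $0$ and $1$ are always zeros. Our main result is
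that, for every rule set,
\begin{equation}
\begin{array}{ll}
\ell\asymp\ln N & \mbox{if it is reliable and } s=1,\\
c\ln N\le\ell\le L\le(\ln N)^A\quad & \mbox{if it is reliable and } s=2,\\
\ln\ell\asymp\ln L\asymp(\ln N)^{\theta} &
 \mbox{if it is reliable and } 3\le s\le\infty,\\
\ell\ge N^{c} & \mbox{if it is not reliable,}
\end{array}
\label{main}
\end{equation}
where
\begin{equation}
\theta=\frac{s-2}{2s-2}~.
\label{theta}
\end{equation}
Exponents involving $s$ take their limiting values when $s=\infty$. In
particular, {\it the network is a small world if and only if its rule set is
reliable}. There is also a gap, since $\ln\ell$ is either $O(\sqrt{\ln N})$ or
of order $\ln N$. The proof has four steps: ({\it i}) an upper bound on $D_n$,
({\it ii}) its transfer to $\ell$ and $L$, ({\it iii}) a lower bound on $D_n$,
and ({\it iv}) its transfer to $\ell$.

In step ({\it i}) we compare $D_n$ with a trial distribution, as was done for the
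series-parallel graph \cite{Auffinger17,CDDS}. A splitting of the evolution into
a reaction term and a term quadratic in the density appears for that graph in
Ref.~\cite{Morfe25}, and percolation is used to study distances on a fixed
hierarchical lattice in Ref.~\cite{KKT16}. Let $\Phi(X)$ be the terminal distance
of a random module whose bonds have independent lengths distributed as $X$.
Then $D_{n+1}$ is distributed as $\Phi(D_n)$, and $D_0=1$. The map $\Phi$
commutes with multiplication by constants and preserves the stochastic order
$\preceq$. Consequently,
\begin{equation}
X\ge1\ \mbox{ and }\ \Phi(X)\preceq e^{\delta}X
\quad\Longrightarrow\quad D_n\preceq e^{n\delta}X\ \mbox{ for all } n.
\label{compare}
\end{equation}

Let $\ln X$ have distribution function $F$ and density $f$, supported on
$x\ge0$. With probability $R(F(x))$ some self-avoiding path between the terminals
has all its lengths at most $e^x$. If nevertheless $\Phi(X)>e^x$, the two largest
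lengths on that path are $e^{x-y}$ and $e^{x-z}$, with $(y,z)$ in the region
\[
\Omega=\{0\le y\le z,\ \ e^{-y}+Me^{-z}>1\}~.
\]
A union bound over ordered pairs of bonds gives
\begin{equation}
\Pr\{\ln\Phi(X)\le x\}\ge F(x)+\psi(F(x))-\Lambda(x)~,
\label{onestep}
\end{equation}
where $\Lambda(x)=M^2\int_\Omega f(x-y)f(x-z)\,dy\,dz$. For $x\ge0$ we take
$f=g\omega$, where $\ln g$ has Lipschitz constant at most $1/4$ and $\omega$ is
one of the nonincreasing cutoffs
\[
\omega_1(x)=\min\{1,e^{-5(x-T)}\},\qquad
\omega_2(x)=\exp\left(-e^{(x-T)/M}\right).
\]
On $\Omega$ we have $e^y<M+1$ and $y\le e^y-1<M(M+1)e^{-z}$. Both cutoffs satisfy
$\omega(x-y)\omega(x-z)\le(M+1)^5\omega(x)$ there. For $\omega_1$ this follows from
$e^y<M+1$. For $\omega_2$ it follows from $e^{-y/M}+e^{-z/M}\ge1$, which holds
because concavity gives, for $a\ge b>0$,
\[
(a+Mb)^{1/M}\le a^{1/M}+b\,a^{1/M-1}\le a^{1/M}+b^{1/M}~.
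\]
Since also $\int_\Omega e^{(y+z)/4}dy\,dz\le2M(M+1)$, we obtain for $x\ge0$
\begin{equation}
\Lambda(x)\le\min\left\{M^2F(x)^2,\ A\,g(x)^2\omega(x)\right\},
\label{loss}
\end{equation}
with $A$ depending only on $M$.

Suppose first that $s=1$. If every module has a direct bond, then $D_n=1$.
Otherwise $\psi(q)\ge cq(1-q)$, and we choose $\omega=\omega_1$ with the constant
$g=1/(T+1/5)$. Where $F$ is below a small constant independent of $T$, we have
$\psi(F)\ge M^2F^2$. Elsewhere $\psi(F)\ge c(1-F)\ge cg\omega/5$, which exceeds
$Ag^2\omega$ if $T$ is large. Thus $\psi(F)\ge\Lambda$ everywhere, and
Eq.~(\ref{compare}) applies with $\delta=0$. The tail of $X$ decays with the
fifth power, so
\begin{equation}
\sup_n\langle D_n^4\rangle<\infty\qquad(s=1).
\label{moment}
\end{equation}

For $2\le s<\infty$, let $\rho(q)$ be the distance from $q$ to the zeros of
$\psi$ in $[0,1]$, raised to the power $s/2$. For $s=\infty$, let $\rho=0$. In
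both cases $\rho$ is Lipschitz and $\rho^2\le A\psi$. Given $\delta,\kappa\in(0,1)$,
we take $\omega=\omega_2$ and define $F$ by
\[
\int_0^{F(x)}\frac{dq}{\delta+\rho(q)}=\kappa\int_0^x\omega(y)\,dy~.
\]
The parameter $T$ is fixed by $F(\infty)=1$. Because $\omega\ge1/e$ on $[0,T]$,
\begin{equation}
T\le\frac{e}{\kappa}\int_0^1\frac{dq}{\delta+\rho(q)}~.
\label{width}
\end{equation}
Here $g=\kappa[\delta+\rho(F)]$, and the Lipschitz constant of $\ln g$ is at most
$\kappa$ times that of $\rho$. We can therefore fix a small $\kappa$, independent
of $\delta$, for which Eq.~(\ref{loss}) applies and yields
\[
\Lambda\le2A\kappa^2\left[\delta^2+\rho(F)^2\right]\omega
\le\kappa\delta^2\omega+\psi(F)~.
\]
For $x\ge\delta$ we have $F(x)-F(x-\delta)\ge\kappa\delta^2\omega(x)$, since
$g\ge\kappa\delta$. Equation~(\ref{onestep}) then gives
$\Pr\{\ln\Phi(X)\le x\}\ge F(x-\delta)$, an inequality that is trivial for
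$x<\delta$. So Eq.~(\ref{compare}) applies. As $g$ is bounded, integration of
$\omega_2$ gives, for $j\le n$ and $y\ge0$,
\begin{equation}
\Pr\{\ln D_j>n\delta+T+y\}\le A\exp\left(-e^{y/M}\right).
\label{tail}
\end{equation}
We choose $\delta=n^{-s/(2s-2)}$. The integral in Eq.~(\ref{width}) is at most
$A\ln(1/\delta)$ for $s=2$ and $A\delta^{2/s-1}$ for $s\ge3$. Hence $n\delta+T$
is at most $A\ln n$ for $s=2$ and $An^\theta$ for $s\ge3$.

For step ({\it ii}), let $S_b$ be the sum of the terminal distances of the at
most $M$ blocks of level $i+1$ contained in a block $b$ of level $i<n$. From any
node we can walk to a terminal of the module that created it, then to a terminal
of the preceding module, and so on. The distance from $v$ to the nodes of $G_0$
therefore obeys
\begin{equation}
d(v,G_0)\le\sum_{b:\ v\ {\rm interior\ to}\ b}S_b~,
\label{climb}
\end{equation}
with at most one term for each level. It follows that $L\le(2n+1)MD_{\max}$,
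where $D_{\max}$ is the largest terminal distance among the at most
$(n+1)M^{n+1}$ blocks. With $y=2M\ln n$, the right side of Eq.~(\ref{tail}) is
$Ae^{-n^2}$. A union bound and the Borel--Cantelli lemma now give
$\ln L\le n\delta+T+A\ln n$. This proves the upper bounds in Eq.~(\ref{main}) for
$s\ge2$.

For $s=1$ we sum Eq.~(\ref{climb}) over $v$ and obtain at most $\sum_bY_b$, where
$Y_b$ is $S_b$ times the number of nodes of $b$. By Eq.~(\ref{moment}) and the
Cauchy--Schwarz inequality, $\langle Y_b^2\rangle\le Am^{2(n-i)}$ at level $i$.
Replacing each $Y_b$ by its mean gives at most $A\sum_{i<n}E_im^{n-i}\le AnN$.
The $Y_b$ of level $i$ are independent given $G_i$, so the error of this
replacement has root mean square at most $A\sum_i m^{i/2}m^{n-i}\le Am^n$. It
exceeds $n^{2/3}m^n$ with the summable probability $O(n^{-4/3})$. Distances
between nodes of $G_0$ are $o(n)$, by Eq.~(\ref{moment}) and the Borel--Cantelli
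lemma. Hence $\ell\le An$, as claimed.

Step ({\it iii}) rests on the remark that a path shorter than $2^j$ contains at
most one bond of length $2^{j-1}$ or more. Give the bonds of a random module
independent labels, uniform in $[0,1]$. For $a\le b$, let $h(a,b)$ be the
probability that some path between the terminals has all its labels below $b$
and at most one above $a$. This function is nondecreasing in both arguments. The
probabilities $u_n(j)=\Pr\{D_n<2^j\}$ satisfy
\begin{equation}
u_{n+1}(j)\le h\left(u_n(j-1),u_n(j)\right),\qquad u_n(0)=0~.
\label{dyadic}
\end{equation}
To estimate $h$ for $a<1$, declare open the bonds with labels below $a$. Let $Q$
count the closed bonds whose opening alone would join the terminals, with $Q=0$
if they are already joined. Then
\[
h(a,a+w)=R(a)+\left\langle1-(1-\sigma)^Q\right\rangle,\qquad
\sigma=\frac{w}{1-a}~.
\]
Russo's formula \cite{Grimmett99} states that $\langle Q\rangle=(1-a)R'(a)$.
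Moreover, $1-(1-\sigma)^Q$ is at most $Q\sigma$, and at most $Q\sigma-\sigma^2$
when $Q\ge2$. With $\chi(a)=\Pr\{Q\ge2\}/(1-a)^2$, we find for all
$0\le w\le1-a$ that
\begin{equation}
h(a,a+w)-a\le w+\psi(a)+\psi'(a)w-\chi(a)w^2~.
\label{concave}
\end{equation}
We shall use this as follows. Suppose that $u_n(j-1)\le a$ from some level on,
and put $w_n=\max\{u_n(j)-a,0\}$. By Eq.~(\ref{dyadic}), from that level on,
\begin{equation}
w_{n+1}\le\max\{h(a,a+w_n)-a,\,0\}~.
\label{relax}
\end{equation}

If the rule set is not reliable, let $a\in(0,1)$ minimize $\psi$. Then
$\psi(a)<0$ and $\psi'(a)=0$. By Eqs.~(\ref{concave}) and (\ref{relax}), $w_n$
reaches zero within $\tau=\lceil1/|\psi(a)|\rceil$ levels and stays there.
Induction on $j$ gives $u_n(j)\le a$ for $n\ge j\tau$, that is,
\begin{equation}
\Pr\left\{D_n\ge2^{\lfloor n/\tau\rfloor}\right\}\ge1-a>0~.
\label{lower1}
\end{equation}

If it is reliable with $s\ge3$, let $q_*$ be a zero of multiplicity $s$, or
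$q_*=0$ when $s=\infty$. We first check that $\chi\ge\chi_0$ near $q_*$, for some
$\chi_0\in(0,1]$. Reliability gives $\langle K\rangle=R'(0)\ge1$. Since $s\ne1$,
some module has $K=0$, so another has $K\ge2$. Closing all its bonds shows that
$\chi(a)\ge c(1-a)^M$, which suffices if $q_*<1$. For $q_*=1$, let $Z_1$ and
$Z_2$ count the minimal sets of one and of two bonds that separate the
terminals. Inclusion--exclusion gives
\[
\psi(1-x)=\left(1-\langle Z_1\rangle\right)x+
\left\langle{\textstyle\frac12}Z_1(Z_1-1)-Z_2\right\rangle x^2+O(x^3)~,
\]
and both coefficients vanish. If $Z_2$ were always zero, $Z_1$ would always be
one, which is false for a module with $K\ge2$. Some module thus has a minimal
separating pair. Closing only this pair shows that $\chi(a)\ge ca^M$, as
required.

Now fix $n$, and put $\varepsilon=n^{-s/(2s-2)}$ and
$\eta=\kappa\varepsilon^{2/s}$, with a new small constant $\kappa\le\chi_0/3$.
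Choose an interval $[a_0,a_0+2\eta]\subset[0,1]$ that has $q_*$ as an endpoint.
On it $\psi\le A\eta^s$ and $|\psi'|\le A\eta^{s-1}$, or both vanish if
$s=\infty$. For small $\kappa$ we therefore have $\psi\le\chi_0\varepsilon^2/4$
and $|\psi'|\le\chi_0\varepsilon/4$. For $a\in[a_0,a_0+\eta]$ and
$\varepsilon\le w\le1-a$, Eq.~(\ref{concave}) becomes
\[
h(a,a+w)-a\le w-{\textstyle\frac12}\chi_0w^2~.
\]
In the iteration (\ref{relax}), $1/w$ thus increases by at least $\chi_0/2$ per
level while $w>\varepsilon$. So $w\le\varepsilon$ after
$\lceil2/(\chi_0\varepsilon)\rceil$ levels, and this persists because $h$ is
monotone. We apply this with $a=a_0+(j-1)\varepsilon$, successively for
$j=1,\ldots,J$, where $J=\lfloor\eta/\varepsilon\rfloor=\lfloor\kappa
n^\theta\rfloor$. The total number of levels needed is at most
$3\eta/(\chi_0\varepsilon^2)=3\kappa n/\chi_0\le n$. Therefore
$u_n(J)\le a_0+\eta\le1-\eta$, or
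\begin{equation}
\Pr\left\{D_n\ge2^{\lfloor\kappa n^\theta\rfloor}\right\}
\ge\kappa\,n^{-1/(s-1)}~.
\label{lower2}
\end{equation}

In step ({\it iv}) we show that long blocks cannot all be avoided. An interior
node of $B_1$ may acquire a new neighbor at the next level. With positive
probability, therefore, $B_2$ has an {\it inner} bond, one that touches neither
terminal. Fix such a realization of $B_2$ and one of its inner bonds. Put
$i=\lfloor n/2\rfloor$, and suppose that $\Pr\{D_{n-i-2}\ge t\}\ge\pi_n\ge
n^{-A}$. Call a block of level $i$ {\it remote} if its first two levels follow
the fixed realization, the chosen bond grows into a {\it core} of at least
$cm^{n-i}$ nodes, and each other bond grows into a block of terminal distance at
least $t$. For small $c$ the condition on the core has probability at least
$1/2$, so a block is remote with probability at least $c\pi_n^{M^2}$.

Since $E_i$ is exponentially large in $n$, Chebyshev's inequality and the
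Borel--Cantelli lemma give at least $c\pi_n^{M^2}E_i$ remote blocks. A path that
starts in a core and leaves its remote block must cross one of the other
sub-blocks from terminal to terminal. Nodes in different cores are thus at
distance at least $t$. Counting these pairs and using $N\asymp E_im^{n-i}$, we get
\[
\ell\ge c\,\pi_n^{2M^2}\,t~.
\]
With Eqs.~(\ref{lower1}) and (\ref{lower2}), this proves the lower bounds in the
last two lines of Eq.~(\ref{main}).

It remains to prove that $\ell\ge cn$ for every rule set. Let $U_n$ be the
expectation of $\sum_v2^{-d(v)}$ over the nodes of $B_n$, where $d(v)$ is the
distance to the nearer terminal. This distance is at least the corresponding one
within a block of level two containing $v$, and is larger by at least one if
that block descends from an inner bond. Hence $U_n\le(\zeta m)^2U_{n-2}$ for some
$\zeta<1$. The expected number of nodes of $G_n$ within distance $cn$ of the
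nodes of $G_i$ is then at most $A2^{cn}\zeta^{n/2}m^n$. The expected number of
pairs lying in a common block of level $i$ is at most $Am^{2n-i}$. For small $c$,
Markov's inequality and the Borel--Cantelli lemma show that these two numbers
are $o(N)$ and $o(N^2)$. A path between different blocks passes through a node of
$G_i$, so almost all pairs are at distance greater than $cn$. This completes the
proof of Eq.~(\ref{main}).

All the cases occur with familiar operations. Let a stream receive one unit in
series with probability $p_1>0$, be duplicated with probability $p_2$, receive a
bypass of $r\ge2$ bonds with probability $p_3$, and otherwise stay unchanged.
Then $m=1+p_1+p_2+rp_3$, $\mu=1+p_2+p_3$, and
\begin{equation}
\psi(q)=(p_2-p_1)\,q(1-q)+p_3\,q^r(1-q)~.
\label{example}
\end{equation}
This rule set has $s=1$ for $p_1<p_2$ and is not reliable for $p_1>p_2$. At
$p_1=p_2$ it has $s=r$ if $p_3>0$ and $s=\infty$ if $p_3=0$. Table~1 lists three
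instances. In general the whole polynomial is needed, and counting direct bonds
is not enough. For example, take three bonds in parallel or four in series with
equal probabilities. The terminals stay adjacent forever with positive
probability, because $\langle K\rangle=3/2$. Yet $R'(1)=2$, so $\psi<0$ just
below $q=1$ and $\ell\ge N^c$.

\begin{table}
\begin{center}
\begin{tabular}{ccccl}
\hline
$p_1$ & $\gamma$ & $\beta$ & Reliable & Mean distance\\
\hline
0.095 & 3.21 & 1 & yes, $s=1$ & $\ell\asymp\ln N$\\
0.100 & 3.22 & 1 & yes, $s=3$ & $\ln\ell\asymp(\ln N)^{1/4}$\\
0.105 & 3.24 & 1 & no & $\ell\ge N^c$\\
\hline
\end{tabular}
\end{center}
\caption{The rule set of Eq.~(\ref{example}) with $r=3$ and $p_2=p_3=0.1$. The
entries follow from Eqs.~(\ref{degree}), (\ref{main}) and (\ref{beta}).}
\end{table}

Finally we consider the hierarchy. Let $t_v$ be the number of adjacent pairs
among the neighbors of $v$, and $C_v=2t_v/[k_v(k_v-1)]$ its clustering
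coefficient \cite{Watts98}. For $k\ge2$, let $C(k)$ be the mean of $C_v$ over the
logarithmic bin $k\le k_v<\Gamma k$, where $\Gamma$ is a sufficiently large
constant. Call the rule set {\it closing} if, for some $r$, the graph $B_r$
contains a triangle through a terminal with positive probability. We claim that
\begin{equation}
\begin{array}{ll}
C(k)\asymp k^{-1} & \mbox{for closing rule sets,}\\
C_v=0\ \mbox{ or }\ C_v\asymp k_v^{-2}\quad & \mbox{for all others.}
\end{array}
\label{beta}
\end{equation}
The first line holds for each $k$ as $n\to\infty$, with constants independent of
$k$, whether or not the nodes with $C_v=0$ are discarded. In this model, then, the
procedure of Ref.~\cite{Andrade06} can give only the asymptotic exponents
$\beta=1$ and $\beta=2$.

A refinement never joins two existing nodes that were not already adjacent. Each
node therefore has at most $M$ neighbors as old as itself or older. Assigning
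each adjacent pair to its younger node, with ties broken arbitrarily, gives
$t_v\le Mk_v$, and so $C_v\le4M/k_v$. For a closing rule set, each bond at $v$
independently produces, $r$ levels later, a triangle through $v$ inside its own
block with probability at least $c$. This triangle contains an interior node of
the block, so different bonds give different triangles and different neighbors.
Such a rule set has $\mu>1$, and the argument for Eq.~(\ref{degree}) shows that a
fraction at least $ck^{1-\gamma}$ of the nodes has both $k_v\ge k$ and
$t_v\ge k$. For large $\Gamma$, Eq.~(\ref{degree}) implies that at most half of
them have $k_v\ge\Gamma k$. The others have $C_v\ge2/(\Gamma^2k)$ and make up a
fraction of the bin that is bounded away from zero. This proves the first line
of Eq.~(\ref{beta}).

For the second line it suffices to bound $t_v$ by a constant. Let $v$ first
appear in $G_i$. At most $M^2$ triangles through $v$ have all their nodes in
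$G_i$. Any other contains an interior node $w$ of one of the at most $M$ blocks
of level $i$ at $v$. Its third node lies in the same block, and must be the
other terminal because the rule set is not closing. So $w$ is adjacent to both
terminals. It was therefore created when a direct bond of the block was replaced
by a module having a two-bond path between its terminals. That module has no
direct bond, since otherwise $B_1$ could contain a triangle through a terminal.
If such a module exists, no module has two direct bonds, since otherwise $B_2$
could contain such a triangle. The block thus has at most one direct bond at each
level, and loses it for good when $w$ is created. There are at most $M$ choices of
$w$ in each block, and hence $t_v\le2M^2$.

The three properties can now be traced to one condition. A reliable rule set has
$\mu>\langle K\rangle\ge1$, because some module has an interior node adjacent to
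a terminal. Suppose that it also allows the insertion of one unit in a stream.
That module has $K=0$, so another has $K\ge2$, and together they can produce a
triangle through a terminal of $B_2$. Thus {\it every reliable rule set that
allows the insertion of a single unit generates a network that is scale-free,
small-world in the strict sense, and hierarchical with $\beta=1$}.

In summary, the link between design and topology proposed in
Ref.~\cite{Andrade06} becomes an exact criterion for flowsheets built by
independent refinement of streams. The criterion also limits what can be
inferred from exponents. All three rule sets of Table~1 agree with the reported
$\gamma$ and $\beta$ within their error bars, although one of them does not give a
small world. Our results are asymptotic statements about a model, and we have not
tested its assumptions on plant data. We have not determined the constants in
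Eq.~(\ref{main}), including the power of $\ln N$ for $s=2$. The model also omits
links between distant blocks, such as those introduced by heat integration.
Adding such links can only shorten paths, so reliability remains sufficient for
the small-world property in their presence.

\begin{thebibliography}{99}

\bibitem{Watts98} D. J. Watts, S. H. Strogatz, Nature 393 (1998) 440.

\bibitem{Albert02} R. Albert, A.-L. Barab\'asi, Rev. Mod. Phys. 74 (2002) 47.

\bibitem{Ravasz03} E. Ravasz, A.-L. Barab\'asi, Phys. Rev. E 67 (2003) 026112.

\bibitem{Andrade06} J. S. Andrade Jr., D. M. Bezerra, J. Ribeiro Filho,
A. A. Moreira, The complex topology of chemical plants, arXiv:cond-mat/0506290.

\bibitem{Douglas85} J. M. Douglas, AIChE J. 31 (1985) 353.

\bibitem{DMS02} S. N. Dorogovtsev, J. F. F. Mendes, A. N. Samukhin, How to
generate a random growing network, arXiv:cond-mat/0206132.

\bibitem{LiBritz} N. Z. Li, T. Britz, On the scale-freeness of random colored
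substitution networks, arXiv:2109.14463.

\bibitem{DGM02} S. N. Dorogovtsev, A. V. Goltsev, J. F. F. Mendes,
Phys. Rev. E 65 (2002) 066122.

\bibitem{Rozenfeld07} H. D. Rozenfeld, S. Havlin, D. ben-Avraham,
New J. Phys. 9 (2007) 175.

\bibitem{Li22} N. Z. Li, Fractal dimensions for iterated graph systems,
arXiv:2212.01987.

\bibitem{Hambly04} B. M. Hambly, J. Jordan, Adv. Appl. Probab. 36 (2004) 824.

\bibitem{Auffinger17} A. Auffinger, D. Cable, Pemantle's min-plus binary tree,
arXiv:1709.07849.

\bibitem{CDDS} X. Chen, B. Derrida, T. Duquesne, Z. Shi, The distance on the
slightly supercritical random series-parallel graph.

\bibitem{Ding26} R. Ding, Z. He, Y. Liang, Y. Zheng, Distance and resistance on
random series-parallel graphs: logarithmic speeds and near-critical asymptotics,
arXiv:2609.23802.

\bibitem{Morfe25} P. S. Morfe, Analysis of a class of recursive distributional
equations including the resistance of the series-parallel graph,
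arXiv:2511.11036.

\bibitem{Chen25} X. Chen, T. Duquesne, Z. Shi, Hipster random walks, random
series-parallel graph and random homogeneous systems, arXiv:2511.16880.

\bibitem{Athreya72} K. B. Athreya, P. E. Ney, Branching Processes, Springer,
Berlin, 1972.

\bibitem{Moore56} E. F. Moore, C. E. Shannon, J. Franklin Inst. 262 (1956) 191.

\bibitem{KKT16} M. Khristoforov, V. Kleptsyn, M. Triestino, Stationary random
metrics on hierarchical graphs via $(\min,+)$-type recursive distributional
equations, arXiv:1310.6116.

\bibitem{Grimmett99} G. Grimmett, Percolation, 2nd ed., Springer, Berlin, 1999,
Section 2.4.

\end{thebibliography}

\end{document}
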